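# Global recovery of transition operators and block Hankel matrices at the optimal sampling rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kümmerle, Maggioni and Tang showed that $O(\mu_0rn\log(nT))$ random entries of $A,A^2,\dots,A^T$ suffice for local convergence of a reweighted least squares method to a rank-$r$ operator $A$. We prove that the same order of samples gives global, exact and stable recovery by a convex program, and that this order is optimal. The result holds for every low-rank block Hankel matrix. For scalar Hankel matrices it reduces the factor $\log^4N$ of Chen and Chi to $\log N$. We also treat leverage-score sampling, and we enlarge the basin of quadratic convergence of the original algorithm.

## 1. Setting and known results

Fix $d_1+d_2=T+1$ and put $d=\min(d_1,d_2)$. The block Hankel matrix of $X_0,\dots,X_{T-1}\in\mathbb C^{n\times n}$ has the entry $(X_{s+s'})_{ij}$ in row $(s,i)$ and column $(s',j)$, where $0\le s<d_1$ and $0\le s'<d_2$. For $X_t=A^{t+1}$, its rank equals that of $A$, and $A$ is its upper left block [1].

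Let $M=U\Sigma V^*$ be the compact SVD of any block Hankel matrix of rank $r\ge1$. Write $\sigma_r$ for its smallest nonzero singular value and $\kappa$ for its condition number. Put $\langle X,Z\rangle=\operatorname{tr}X^*Z$, $P_U=UU^*$, $P_V=VV^*$, and
$$\mathcal P^\perp Z=(\mathrm{Id}-P_U)Z(\mathrm{Id}-P_V),\qquad \mathcal P=\mathrm{Id}-\mathcal P^\perp .$$
The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

There are $N=n^2T$ space-time indices $a=(i,j,t)$. Let $E_a$ be the 0/1 matrix marking the $w_a=w_t=\min(t+1,T-t,d)$ positions of $(X_t)_{ij}$. For $H=\sum_ah_aE_a$ write $H_\Omega=\sum_{a\in\Omega}h_aE_a$. We observe $M_\Omega$, and call a block Hankel matrix $H$ *feasible* if $H_\Omega=M_\Omega$.

The leverage scores are $\ell_a=\|\mathcal PE_a\|_F^2/w_a$. As in [1], $M$ is $\mu_0$-incoherent if
$$N\max_a\ell_a\le c_s\mu_0rn,\qquad c_s=\frac{T(T+1)}{d_1d_2}.$$
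If $|d_1-d_2|\le1$, then $c_s\le4$.

The best previous results that I know of are the following.

- **Transition operators.** Theorem IV.1 of [1] assumes $m\gtrsim c_s\mu_0rn\log(nT)$ uniform samples, or independent sampling with probabilities $p_a\ge\min(1,C\ell_a\log(nT))$. It proves quadratic convergence of the algorithm TOIRLS *provided an iterate is already close to $M$*. With $p_*$ the smallest probability of a sampled index, the radius in [1, Prop. VIII.1] is of order
$$p_*^{3/2}\sigma_r\big/\big(\kappa r\sqrt{dn-r}\big).\tag{1}$$
Remark I.1 of [1] surmises that nuclear norm minimization recovers $M$, possibly at the cost of extra logarithms in $r$, $\mu_0$ and $T$.
- **Scalar Hankel matrices ($n=1$).** Chen and Chi [2] prove recovery by nuclear norm minimization from $O(c_s\mu_0r\log^4N)$ samples. This is still the bound quoted in the recent paper [3].
- **Unstructured matrices ($T=1$).** Hariri [4] and Yan et al. [5] recently obtained the optimal $O(\mu_0rn\log n)$ for uniform sampling, improving on Ding and Chen [6]. For leverage-score sampling, [7] gives $O(rn\log^2n)$.

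## 2. New results

The $t$-th antidiagonal occupies the block rows $R_t=\{s:0\le s<d_1,\ 0\le t-s<d_2\}$ and the block columns $R_t'=t-R_t$. Both are intervals of $w_t$ integers. Define
$$\varphi_t(s)=\big(1+\operatorname{dist}(s,R_t)/w_t\big)^{-2},$$
and define $\varphi'_t$ likewise from $R_t'$. For $a=(i,j,t)$, the *smoothed leverage score* $\lambda_a$ is given by
$$S_a=\sum_s\varphi_t(s)\|U^*e_{(s,i)}\|^2,\quad S'_a=\sum_{s'}\varphi'_t(s')\|V^*e_{(s',j)}\|^2,\quad \lambda_a=\frac{S_a+S_a'}{w_a}.\tag{2}$$
Smoothing costs only constants. Section 3 shows that
$$\ell_a\le\lambda_a,\qquad\max_a\lambda_a\le12\max_a\ell_a,\qquad1\le\sum_a\lambda_a\le8\sum_a\ell_a.\tag{3}$$

**Theorem 1 (global recovery).** There is an absolute constant $C_0$ with the following property. Let $0<\delta\le1/2$ and $K=C_0\log(N/\delta)$. Assume one of the following.

- **(a)** $M$ is $\mu_0$-incoherent, and $\Omega$ is a uniformly random set of $m\ge24Kc_s\mu_0rn$ indices. Put $p_*=m/(2N)$.
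- **(b)** Each $a$ lies in $\Omega$ independently with probability $p_a\ge\min(1,K\lambda_a)$. Put $p_*=\min_{a\in\Omega}p_a$, with $p_*=1$ if $\Omega$ is empty.

Then, with probability at least $1-\delta$, every block Hankel matrix $H$ satisfies
$$\|H-M\|_F\le\frac5{\sqrt{p_*}}\Big(\|H\|_*-\|M\|_*+2\|(H-M)_\Omega\|_*\Big).\tag{4}$$
In particular, $M$ is the unique feasible matrix of minimal nuclear norm.

This has several consequences.

1. A semidefinite program recovers $A$ under the uniform sampling hypothesis of [1]. It needs no initial guess, no knowledge of $r$, no bound on $\kappa$ and no extra logarithm.
2. By (3), adaptive sampling needs the same expected number of samples as in [1], namely $O(\log(N/\delta)\sum_a\ell_a)$. For $T=1$ this improves $rn\log^2n$ to $rn\log n$.
3. For $n=1$, $O(c_s\mu_0r\log N)$ samples suffice.
4. Suppose the data are $M_\Omega+\Xi$, where $\Xi=\Xi_\Omega$ is noise. Let $\hat H$ minimize $\|H\|_*+2\|H_\Omega-M_\Omega-\Xi\|_*$ over block Hankel matrices. Comparing $\hat H$ with $M$ and using (4) gives $\|\hat H-M\|_F\le20\|\Xi\|_*/\sqrt{p_*}$.

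We next strengthen the local theorem. With exact data and the correct rank, one step of TOIRLS acts on a feasible $H_k$ and a parameter $\varepsilon_k>0$ as follows. Let $W_1$ and $W_2$ have full systems of left and right singular vectors of $H_k$ as eigenvectors, with eigenvalues $\varepsilon_k/\max(\sigma_i(H_k),\varepsilon_k)$. Then $H_{k+1}$ minimizes $\langle H,W_1HW_2\rangle$ over feasible $H$, and $\varepsilon_{k+1}=\min(\varepsilon_k,\sigma_{r+1}(H_{k+1}))$. The method stops if this parameter is zero.

**Theorem 2 (larger basin).** Let $r<dn$ and assume (a) or (b). Here (b) may be weakened to $p_a\ge\min(1,K\ell_a)$. With probability at least $1-\delta$ the following holds. If $H_k$ is feasible, $\varepsilon_k=\sigma_{r+1}(H_k)$, and
$$e_k:=\|H_k-M\|\le R_*:=\frac{p_*\sigma_r}{480\sqrt{r(dn-r)}},$$
then for all $l\ge k$,
$$e_{l+1}\le\min\Big(\frac{e_l}2,\ \frac{96\sqrt r}{p_*\sigma_r}\,e_l^2\Big).$$

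The radius $R_*$ exceeds (1) by a factor of order $\kappa\sqrt{r/p_*}$. By (4), every feasible matrix whose nuclear norm is within $\sqrt{p_*}R_*/5$ of the minimum lies in this basin. So an approximate convex solve followed by TOIRLS recovers $A$ from the data, with a quadratic final phase. I do not prove that TOIRLS converges from its default initialization.

**Proposition 3 (sharpness).**

- **(i)** Let $\mu_0=n/(br)\ge1$ for an integer $b\ge2$, and sample each index independently with probability $p\le1/2$. Any method that recovers each $\mu_0$-incoherent transition operator of rank $r$ with probability at least $1-\delta$ needs $pN\ge\frac14\mu_0rn\log\frac1{2\delta}$.
- **(ii)** For all $K\ge1$ and $d\ge2$ there is a transition operator with $n=d^4+d+4$ and $d_1=d_2=d$ with the following property. Under $p_a=\min(1,K\ell_a)$, nuclear norm minimization fails with probability at least $1-7K/d$.

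By (i), the uniform rate is optimal for $\delta=1/(nT)$ and $c_s=O(1)$. By (ii), the smoothing in Theorem 1(b) cannot be omitted, even with polylogarithmic oversampling.

**Method and credit.** We build a dual certificate by Gross's golfing scheme [8], averaged into U-statistics as in Yan et al. [5]. We also use their choice of moment orders, which goes back to [9]. Section 5 follows their argument.

The new work is the one-batch estimate in Sections 3 and 4. The estimate of [5] does not apply here. One sample reveals a whole antidiagonal, incoherence bounds only averages of row leverages, and the probabilities are not uniform. We place each correction on the middle half of its antidiagonal, so that any row receives corrections only from antidiagonals of comparable length. We then prove contraction in a family of local seminorms built from $\varphi_t$. These take the place of the weighted norms of [7].

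Below, $\lesssim$ and $C$ refer to absolute constants.

## 3. Geometry of antidiagonals

The *core* $R_t^\circ$ is obtained by deleting $\lfloor w_t/4\rfloor$ points from each end of $R_t$, so $|R_t^\circ|\ge w_t/2$. Put $\omega(\tau,t)=\min_{s\in R_t}\varphi_\tau(s)$. The core of $R_t'$ is $t-R_t^\circ$, so every statement about rows has a symmetric version for columns.

**Lemma 4.** For all $t$ and $\tau$:

1. $\varphi_\tau(s)\le25\,\omega(\tau,t)$ for $s\in R_t^\circ$.
2. $\omega(\tau,t)\varphi_t(s)\le16\,\varphi_\tau(s)$ for all $s$.
3. $\varphi_t\le\sum_uc_u1_{R_u}$ for some $c_u\ge0$ with $\sum_uc_uw_u\le6w_t$.
4. $\sum_t\varphi_t(s)/w_t\le4\sum_t1_{R_t}(s)/w_t$ for all $s$, and the last sum is at least 1.

*Proof.* Put $\rho_\tau(s)=w_\tau+\operatorname{dist}(s,R_\tau)$. This function is 1-Lipschitz, and $\varphi_\tau=(w_\tau/\rho_\tau)^2$. We claim that
$$w_t\le4\rho_\tau(s)\qquad(s\in R_t^\circ).\tag{5}$$
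This is clear if $w_\tau=d$. Otherwise $R_\tau$ contains $0$ or $d_1-1$, and by reflection we may assume it contains $0$. Then $\rho_\tau(s)\ge s+1\ge\lfloor w_t/4\rfloor+1$, which proves (5).

Let $\rho^*=\max_{R_t}\rho_\tau$, so that $\omega(\tau,t)=(w_\tau/\rho^*)^2$. For $s\in R_t^\circ$, (5) gives $\rho^*\le\rho_\tau(s)+w_t\le5\rho_\tau(s)$. This is part 1.

Also by (5), $\rho^*\ge w_t/4$. So for every $s$,
$$\rho_\tau(s)\le\rho^*+\operatorname{dist}(s,R_t)\le4\rho^*\rho_t(s)/w_t .$$
This is part 2.

For part 3, write $\varphi_t=\int_0^11_{\{\varphi_t>v\}}\,dv$. Each level set $J$ is an interval containing $R_t$. If $|J|<d$, then $J$ contains $0$ or $d_1-1$ and is itself some $R_u$. If $|J|\ge d$, it is covered by at most $2|J|/d$ subintervals of length $d$, each of which is some $R_u$. Hence $\sum_uc_uw_u\le2\sum_s\varphi_t(s)\le6w_t$.

For part 4, note that $s\in R_t$ exactly when $s\le t<s+d_2$. So the last sum is at least $d_2/d\ge1$. For $t<s$, the term $\varphi_t(s)/w_t$ equals $(t+1)/(s+1)^2$ or $d_2/(d_2+s-t)^2$. These terms sum to at most $3/2$. By reflection, so do the terms with $t\ge s+d_2$. ∎

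To obtain (3), observe that
$$\max\big(\|U^*E_a\|_F^2,\|E_aV\|_F^2\big)\le w_a\ell_a\le\|U^*E_a\|_F^2+\|E_aV\|_F^2,$$
and that $\|U^*E_a\|_F^2=\sum_{s\in R_t}\|U^*e_{(s,i)}\|^2$. Now use $\varphi_t\ge1_{R_t}$, parts 3 and 4, and $\|U\|_F^2=r\ge1$.

## 4. One batch of samples

In this section we add a number $\eta>0$ to every $\|U^*e_{(s,i)}\|^2$ and $\|V^*e_{(s',j)}\|^2$ in (2). This makes all $S_a$ and $S_a'$ positive. We remove $\eta$ in Section 5. Put
$$\alpha_a=S_a/w_a,\quad\beta_a=S_a'/w_a,\quad L=\sum_a\lambda_a,\quad\pi_a=\lambda_a/L .$$

For $a=(i,j,t)$, let $\Gamma_a$ be the average of $e_{(s,i)}e_{(t-s,j)}^*$ over $s\in R_t^\circ$. Its nonzero entries lie in distinct rows and columns and are at most $2/w_a$. The $\Gamma_a$ have disjoint supports, $\|\Gamma_a\|_F^2\le2/w_a$, and $\langle E_c,\Gamma_a\rangle=1_{c=a}$.

Given a matrix $Z$, write $z_a=\langle E_a,Z\rangle$ and define
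$$\mathcal R_aZ=\sum_cz_c\Gamma_c-\frac{z_a}{\pi_a}\Gamma_a .$$
Then
$$\sum_a\pi_a\mathcal R_a=0,\qquad\langle E_c,Z-\mathcal R_aZ\rangle=0\quad(c\ne a).\tag{6}$$

### Local seminorms

For $b=(i',j',\tau)$, let $D_b$ be the diagonal matrix with entry $\varphi_\tau(s)^{1/2}$ at each row $(s,i')$ and zero elsewhere. For $a=(i,j,t)$, put $\omega_{ba}=1_{i=i'}\,\omega(\tau,t)$. The definitions and Lemma 4 give the following facts, together with their column versions.

- **(F1)** $\|U^*E_b\|_F^2\le\|D_bU\|_F^2\le S_b$ and $\|U^*\Gamma_b\|_F\le2\sqrt{S_b}/w_b$.
- **(F2)** $D_b^2\ge\omega_{ba}$ on the rows met by $E_a$, and $D_b^2\le25\omega_{ba}$ on the rows met by $\Gamma_a$.
- **(F3)** $\omega_{ba}S_a\le16S_b$.
- **(F4)** If $\Gamma_a$ and $E_b$ meet a common row, then $\omega_{ba}\ge1/25$, and hence $S_a\le400S_b$.

Define
$$y_a(Z)=\frac{|z_a|}{\sqrt{S_aS_a'}},\qquad|Z|_{b,p}=\Big(\sum_a\beta_a\Big(\frac{\omega_{ba}S_a}{S_b}\Big)^{p/2}y_a(Z)^p\Big)^{1/p}.$$
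Define $|Z|'_{b,p}$ symmetrically, using columns. We claim that
$$|Z|_{b,p}\le\|D_bZ\|_F/\sqrt{S_b}\qquad\text{if }p=2,\text{ or if }p\ge2\text{ and }Z=ZP_V.\tag{7}$$
Indeed, $|Z|_{b,2}^2=\sum_a\omega_{ba}|z_a|^2/(w_aS_b)$, so the first case follows from Cauchy–Schwarz and (F2). If $Z=ZP_V$, then $z_a=\langle E_aV,ZV\rangle$, so $\sqrt{\omega_{ba}}\,|z_a|\le\sqrt{S_a'}\,\|D_bZ\|_F$. Thus each number $(\omega_{ba}S_a/S_b)^{1/2}y_a(Z)$ is at most the right side of (7). Together with the case $p=2$, this gives the second case.

Fix $q\ge2$. For a random matrix $Z$ taking finitely many values, let $\mathcal N(Z)$ be the largest $L_q$ norm among the variables $|Z|_{b,p}$ and $|Z|'_{b,p}$, over all $b$ and $p\in\{2,q\}$. By (7) and (F1),
$$\mathcal N(UV^*)\le1.\tag{8}$$

Abbreviate $y_a=y_a(Z)$. For a row $x$, let $\mathcal A_x$ be the set of $a$ such that $\Gamma_a$ meets $x$. If $a,b\in\mathcal A_x$, then (F4), used in both directions, gives $\omega_{ba}S_a/S_b\ge10^{-4}$. Hence $\sum_{a\in\mathcal A_x}\beta_ay_a^p\le100^p|Z|_{b,p}^p$ for any $b\in\mathcal A_x$.

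Let $\nu(x)\ge0$ be deterministic weights with $\sum_x\nu(x)\le1$, and put $\nu_a=\sum_{x:\,a\in\mathcal A_x}\nu(x)\le1$. Minkowski's inequality in $L_{q/p}$ gives
$$\Big\|\Big(\sum_a\nu_a\beta_ay_a^p\Big)^{1/p}\Big\|_{L_q}\le100\,\mathcal N(Z)\qquad(p\in\{2,q\}).\tag{9}$$
Finally, since $\lambda_a=\alpha_a+\beta_a$, for $p\ge2$ we have
$$\lambda_a\Big(\frac{|z_a|}{w_a\lambda_a}\Big)^p=\lambda_a\Big(\frac{\sqrt{\alpha_a\beta_a}}{\lambda_a}\Big)^py_a^p\le\beta_ay_a^p.\tag{10}$$

### The contraction estimate

We use two published moment inequalities. After symmetrization, both say that for independent $\xi_l$ and $q\ge2$,
$$\Big(\mathbb E\Big\|\sum_l(\xi_l-\mathbb E\xi_l)\Big\|^q\Big)^{1/q}\lesssim\sqrt{uv}+u\Big(\sum_l\mathbb E\|\xi_l\|^q\Big)^{1/q}.\tag{11}$$

- For vectors in a Hilbert space, $u=q$ and $v=\sum_l\mathbb E\|\xi_l\|^2$ [10, Thm. 4.1].
- For $n_1\times n_2$ matrices with the spectral norm, $u=q+\log(n_1+n_2)$ and $v=\max(\|\sum_l\mathbb E\xi_l\xi_l^*\|,\|\sum_l\mathbb E\xi_l^*\xi_l\|)$. This is [11, Thm. A.1], applied to Hermitian dilations.

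**Lemma 5.** Let $a_1,\dots,a_h$ be i.i.d. with law $\pi$ and independent of $Z$. Suppose that $\zeta:=\sqrt{qL/h}\le1$, and put $W=h^{-1}\sum_l\mathcal R_{a_l}Z$. Then, for an absolute constant $C_1$,
$$\mathcal N(\mathcal PW)\le C_1\zeta\,\mathcal N(Z),\qquad(\mathbb E\|W\|^q)^{1/q}\le C_1(2N)^{2/q}\zeta\,\mathcal N(Z).$$

*Proof.* Let $\Psi$ be a deterministic linear map into a Hilbert space, and put $g_a=|z_a|\,\|\Psi\Gamma_a\|/\lambda_a$. Let $\xi_l=z_{a_l}\Gamma_{a_l}/(h\pi_{a_l})$. Conditionally on $Z$, we have $W=-\sum_l(\xi_l-\mathbb E\xi_l)$ and
$$\sum_l\mathbb E\|\Psi\xi_l\|^p=(L/h)^{p-1}\sum_a\lambda_ag_a^p .$$
Also $q(L/h)^{1-1/q}=q^{1/q}\zeta^{2-2/q}\le2\zeta$. Applying (11) conditionally and then integrating gives
$$(\mathbb E\|\Psi W\|^q)^{1/q}\lesssim\zeta\max_{p\in\{2,q\}}\Big\|\Big(\sum_a\lambda_ag_a^p\Big)^{1/p}\Big\|_{L_q}.\tag{12}$$
Fix $b$. We apply (12) to three kinds of maps.

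*Step 1.* Take $\Psi W=D_bWV/\sqrt{S_b}$, with the Frobenius norm. By (F1) and (F2), $\|D_b\Gamma_aV\|_F\le10\sqrt{\omega_{ba}S_a'}/w_a$. Therefore
$$g_a\le10\,\frac{\beta_a}{\lambda_a}\Big(\frac{\omega_{ba}S_a}{S_b}\Big)^{1/2}y_a,\qquad\sum_a\lambda_ag_a^p\le10^p|Z|_{b,p}^p .$$
So the $L_q$ norm of $\|D_bWV\|_F/\sqrt{S_b}$ is $\lesssim\zeta\mathcal N(Z)$.

*Step 2.* Take $\Psi W=FW$, where $F=D_bP_U/\sqrt{S_b}$. The weights $\nu(x)=\|Fe_x\|^2$ sum to at most 1 by (F1), and
$$\|F\Gamma_a\|_F^2\le4\nu_a/w_a^2.\tag{13}$$
By (10) and $\nu_a\le1$, we get $\lambda_ag_a^p\le2^p\nu_a\beta_ay_a^p$. By (9), the $L_q$ norm of $\|FW\|_F$ is $\lesssim\zeta\mathcal N(Z)$.

*Step 3.* For an index $c$, take $\Psi W=\langle E_c,P_UW\rangle/\sqrt{S_cS_c'}$. Then $|\Psi W|=y_c(P_UW)$ and $g_a=\theta_{ca}y_a$, where
$$\theta_{ca}=\frac{\sqrt{S_aS_a'}}{\lambda_a}\,y_c(P_U\Gamma_a).$$
If $\theta_{ca}\ne0$, then $\Gamma_a$ and $E_c$ meet a common column, so $S_a'\le400S_c'$ by (F4). By (F1), $|\langle E_c,P_U\Gamma_a\rangle|\le2\sqrt{S_cS_a}/w_a$. Using $S_a\le w_a\lambda_a$, we obtain
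$$\theta_{ca}\le40,\qquad\sum_a\lambda_a\theta_{ca}^2\le\frac{400}{S_c}\sum_aw_a|\langle P_UE_c,\Gamma_a\rangle|^2\le800 .$$
The last step uses Bessel's inequality and (F1). Hence (12) and Hölder's inequality give
$$\mathbb E\,y_c(P_UW)^q\le(C\zeta)^q\sum_a\lambda_a\theta_{ca}^2\,\mathbb Ey_a^q .$$
Multiply this by $\beta_c(\omega_{bc}S_c/S_b)^{q/2}$ and sum over $c$. By (F3), the multiplier is at most $4^q\beta_c\omega_{bc}S_c/S_b$. By (7) and (13),
$$\sum_c\beta_c\frac{\omega_{bc}S_c}{S_b}\lambda_a\theta_{ca}^2=\frac{S_aS_a'}{\lambda_a}|P_U\Gamma_a|_{b,2}^2\le\frac{4\nu_a\alpha_a\beta_a}{\lambda_a}\le4\nu_a\beta_a .$$
Now (9) with $p=q$ shows that the $L_q$ norm of $|P_UW|_{b,q}$ is $\lesssim\zeta\mathcal N(Z)$.

*Step 4.* Write $\mathcal PW=P_UW+(\mathrm{Id}-P_U)WP_V$. The seminorm $|\cdot|_{b,p}$ of the first term is controlled by (7) and Step 2 when $p=2$, and by Step 3 when $p=q$. By (7), both seminorms of the second term are at most $\|D_bWV\|_F/\sqrt{S_b}+\|FW\|_F$, which Steps 1 and 2 control. The column seminorms are symmetric. This proves the first assertion.

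*Step 5.* Apply the matrix form of (11) conditionally on $Z$. There are $n(T+1)\le2N$ rows and columns in total, so $u\le q+\log(2N)\le q(2N)^{1/q}$.

The matrix $\sum_l\mathbb E\xi_l\xi_l^*$ is diagonal. By (10), its entry at $x$ is at most $4(L/h)\sum_{a\in\mathcal A_x}\beta_ay_a^2$. The symmetric bound holds for $\sum_l\mathbb E\xi_l^*\xi_l$. Every $a$ lies in some $\mathcal A_x$, so (10) also gives
$$\sum_l\mathbb E\|\xi_l\|^q\le2^q(L/h)^{q-1}\sum_x\sum_{a\in\mathcal A_x}\beta_ay_a^q .$$
Bound the maximum over rows and columns by the $\ell_q$ sum, integrate over $Z$, and use (9) with $\nu$ a point mass. Summing over rows and columns costs a second factor $(2N)^{1/q}$. This proves the second assertion. ∎

## 5. The dual certificate

Put $\Lambda=\lceil\log(N/\delta)\rceil+3$. Then $4\le\Lambda\le7\log(N/\delta)$ and $Ne^{-\Lambda}\le\delta/20$.

**Lemma 6.** Assume (b) with $C_0$ large enough. With probability at least $1-e^{-\Lambda}-e^{-K/8}$, there is a matrix $Y$ such that
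$$\langle E_a,Y\rangle=0\ \ (a\notin\Omega),\qquad\|\mathcal P^\perp Y\|\le\tfrac14,\qquad\|\mathcal PY-UV^*\|_F\le e^{-2\Lambda}.\tag{14}$$

*Proof.* The probability that such a $Y$ exists is continuous in $(p_a)$. So we may prove the lemma for the $\eta$-modified scores of Section 4 and then let $\eta\to0$.

Take an i.i.d. sequence $a_1,a_2,\dots$ with law $\pi$, and keep an initial segment of independent $\mathrm{Poisson}(KL)$ length. Each index $a$ appears in this segment independently, with probability $1-e^{-K\lambda_a}\le p_a$. We may therefore couple $\Omega$ so that it contains the segment. Except with probability $e^{-KL/8}\le e^{-K/8}$, the segment includes the first $m_0=\lceil KL/2\rceil$ draws.

Put $G_0=UV^*$. For $1\le k\le\Lambda$, let $G_k$ be the average of
$$\mathcal R_{a_{l_k}}\mathcal P\cdots\mathcal R_{a_{l_1}}\mathcal P(UV^*)$$
over all ordered tuples of distinct labels $l_1,\dots,l_k\le m_0$. Set
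$$Y=\sum_{k=1}^\Lambda(\mathcal PG_{k-1}-G_k).$$
Each summand is an average of matrices $Z-\mathcal R_{a_l}Z$. By (6), $\langle E_a,Y\rangle=0$ unless $a\in\{a_1,\dots,a_{m_0}\}$. Moreover,
$$\mathcal PY=UV^*-\mathcal PG_\Lambda,\qquad\mathcal P^\perp Y=-\sum_{k=1}^\Lambda\mathcal P^\perp G_k.\tag{15}$$

Fix $k$, and put $h=\lfloor m_0/k\rfloor\ge KL/(4k)$ and $q=2\Lambda/k\ge2$. A permutation of the labels determines $k$ consecutive disjoint batches of size $h$. Let $\bar{\mathcal R}_j$ be the average of $\mathcal R_{a_l}$ over the $j$-th batch. Then $G_k$ is the average over all permutations of
$$\bar{\mathcal R}_k\mathcal P\cdots\bar{\mathcal R}_1\mathcal P(UV^*).$$
For a fixed permutation the batches are independent. Also $\zeta^2=qL/h\le8\Lambda/K\le56/C_0$ and $(2N)^{2/q}\le e^k$.

Starting from (8), apply the first assertion of Lemma 5 $k-1$ times and the second once. By the triangle inequality in $L_q$,
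$$(\mathbb E\|G_k\|^q)^{1/q}\le(eC_1\zeta)^k\le e^{-4k}$$
if $C_0$ is large. Markov's inequality gives $\mathbb P(\|G_k\|>e^{-3k})\le e^{-kq}=e^{-2\Lambda}$.

Thus, except with probability $\Lambda e^{-2\Lambda}\le e^{-\Lambda}$, we have $\|G_k\|\le e^{-3k}$ for all $1\le k\le\Lambda$. Now (14) follows from (15) and $\|G_\Lambda\|_F\le\sqrt N\|G_\Lambda\|$. ∎

## 6. Proof of Theorem 1

Assume (b). We first prove the standard injectivity estimate, following [1, 2]. This step uses only $p_a\ge\min(1,K\ell_a)$.

Let $\Pi_a$ be the orthogonal projection onto the span of $E_a$, and put
$$\mathcal Q=\mathrm{Id}-\sum_a\Pi_a+\sum_{a\in\Omega}p_a^{-1}\Pi_a,\qquad\text{so that }\ 0\preceq\mathcal Q\preceq p_*^{-1}\,\mathrm{Id}.$$
We have $\|\mathcal P\Pi_a\mathcal P\|=\ell_a$, and $p_a=0$ forces $\ell_a=0$. Hence
$$\mathcal{PQP}-\mathcal P=\sum_{0<p_a<1}\big(1_{a\in\Omega}/p_a-1\big)\mathcal P\Pi_a\mathcal P .$$
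The summands are independent, centered and self-adjoint, and they act on a space of dimension at most $N$. Each has norm at most $1/K$, and the sum of their expected squares has norm at most $1/K$. By the matrix Bernstein inequality [12, Thm. 1.4], $\|\mathcal{PQP}-\mathcal P\|\le1/2$ except with probability $2Ne^{-K/10}$.

Let $\Delta$ be block Hankel. On this event $\|\mathcal P\Delta\|_F\le\sqrt2\,\|\mathcal Q^{1/2}\mathcal P\Delta\|_F$. Also $\|\mathcal Q^{1/2}\Delta\|_F\le\|\Delta_\Omega\|_F/\sqrt{p_*}$. The triangle inequality gives
$$\|\mathcal P\Delta\|_F\le\gamma_0\big(\|\mathcal P^\perp\Delta\|_F+\|\Delta_\Omega\|_F\big),\qquad\gamma_0=\sqrt{2/p_*}.\tag{16}$$

By a union bound, $p_*\ge e^{-\Lambda}$ except with probability $Ne^{-\Lambda}$. In that case $\gamma_0e^{-2\Lambda}\le1/4$. For large $C_0$, this inequality, (14) and (16) hold together with probability at least $1-\delta/2$.

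Now let $\Delta=H-M$. The subgradient inequality for the nuclear norm gives
$$\|H\|_*-\|M\|_*\ge\operatorname{Re}\langle UV^*,\Delta\rangle+\|\mathcal P^\perp\Delta\|_* .$$
Write $UV^*=Y-\mathcal P^\perp Y+(UV^*-\mathcal PY)$. By (14), $\langle Y,\Delta\rangle=\langle Y,\Delta_\Omega\rangle$. Also $\|Y\|\le5/4$, because $\|UV^*+\mathcal P^\perp Y\|=1$. Using (16) for the third term, we get
$$|\langle UV^*,\Delta\rangle|\le\tfrac54\|\Delta_\Omega\|_*+\tfrac14\|\mathcal P^\perp\Delta\|_*+\tfrac14\big(\|\mathcal P^\perp\Delta\|_*+\|\Delta_\Omega\|_*\big).$$
Consequently, using (16) again,
$$\|H\|_*-\|M\|_*+2\|\Delta_\Omega\|_*\ge\tfrac12\big(\|\mathcal P^\perp\Delta\|_*+\|\Delta_\Omega\|_*\big)\ge\frac{\|\Delta\|_F}{2(1+\gamma_0)} .$$
Since $2(1+\gamma_0)\le5/\sqrt{p_*}$, this proves (4).

In case (a), the constant probability $p=m/(2N)$ satisfies (b), by (3). A Bernoulli$(p)$ set has more than $m$ elements with probability at most $e^{-m/6}$. This is at most $\delta/2$, since $m\ge2K\sum_a\lambda_a\ge2K$. Otherwise the set can be enlarged at random to a uniform $m$-set. Properties (14) and (16) persist when $\Omega$ is enlarged with $p_*$ fixed, so (4) follows as before. ∎

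**Multilevel Hankel matrices.** The paper [2] also treats the case where $s$ and $s'$ range over boxes in $\mathbb Z^g$. Take $R_t$, $R_t^\circ$ and $\varphi_t$ to be products over the coordinates. Lemma 4 and the bound on the size of the core then hold with their constants raised to the power $g$. Sections 4–6 use no other geometry. So Theorem 1 holds with constants depending on $g$, and $O_g(N\max_a\ell_a\cdot\log(N/\delta))$ uniform samples suffice.

## 7. Proof of Theorem 2

The argument refines the scheme of [1, 13] and uses only (16). Put $\gamma=1+\gamma_0$, so that $\gamma^2\le6/p_*$. Let $\mathcal K$ be the space of block Hankel $\Delta$ with $\Delta_\Omega=0$. By (16), $\|\Delta\|_F\le\gamma\|\mathcal P^\perp\Delta\|_F$ on $\mathcal K$.

Write $e=e_k$ and $\varepsilon=\varepsilon_k$, and note that $\varepsilon\le e$. Put $\chi=\sqrt{dn-r}$ and $\vartheta=4\sqrt r\,e^2/\sigma_r$. The hypothesis gives $e\le\sigma_r/(80\gamma^2\sqrt r\chi)$.

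Suppose $B_1,B_2$ are contractions with $\|B_1H_k\|\le\varepsilon$ and $\|H_kB_2\|\le\varepsilon$. Then
$$\|B_1M\|,\ \|MB_2\|\le2e,\qquad\|B_1MB_2\|_F=\|(B_1M)M^\dagger(MB_2)\|_F\le\vartheta.\tag{17}$$
This factorization is what removes the condition number.

First let $B_1,B_2$ project onto the complements of the leading $r$ left and right singular vectors of $H_k$. Put $\mathcal P_k^\perp Z=B_1ZB_2$. By (17), $\|B_1U\|$ and $\|V^*B_2\|$ are at most $2e/\sigma_r$. These numbers equal the distances between the corresponding rank-$r$ projections. Hence $\|\mathcal P_k^\perp-\mathcal P^\perp\|\le4e/\sigma_r\le1/(2\gamma)$, and so
$$\|\mathcal P^\perp\Delta\|_F\le2\|\mathcal P_k^\perp\Delta\|_F,\qquad\|\Delta\|_F\le2\gamma\|\mathcal P_k^\perp\Delta\|_F\qquad(\Delta\in\mathcal K).\tag{18}$$
Taking $\Delta=H_k-M$ gives $e\le2\gamma(\chi\varepsilon+\vartheta)$. Since $2\gamma\vartheta\le e/2$, we conclude that
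$$e\le4\gamma\chi\varepsilon.\tag{19}$$
In particular, if $\varepsilon=0$, the method has stopped at $M$.

Otherwise let $\Delta=H_{k+1}-M$. The weights $W_1,W_2$ are positive, and they equal the identity on the ranges of $B_1,B_2$. They also satisfy the hypothesis of (17). By optimality of $H_{k+1}$,
$$\|\mathcal P_k^\perp\Delta\|_F^2\le\langle\Delta,W_1\Delta W_2\rangle=-\operatorname{Re}\langle\Delta,W_1MW_2\rangle\le2\gamma\vartheta\|\mathcal P_k^\perp\Delta\|_F .$$
By (18), $\|\mathcal P^\perp\Delta\|_F\le4\gamma\vartheta$ and $\|\Delta\|_F\le4\gamma^2\vartheta\le e/2$. This gives both bounds on $e_{k+1}$.

Finally, take the Schur complement of the block $U^*H_{k+1}V$. Together with (19), it gives
$$\sigma_{r+1}(H_{k+1})\le\|\mathcal P^\perp\Delta\|+\frac{\|\Delta\|^2}{\sigma_r-\|\Delta\|}\le5\gamma\vartheta\le\frac{80\gamma^2\sqrt r\chi e}{\sigma_r}\,\varepsilon\le\varepsilon .$$
So $\varepsilon_{k+1}=\sigma_{r+1}(H_{k+1})$, and induction completes the proof. ∎

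## 8. Proof of Proposition 3

**(i)** We use the block construction of [9]. Let $A$ be the orthogonal projection onto the indicators of $r$ disjoint sets of size $b$. Then
$$\ell_a\le\frac1{bd_1}+\frac1{bd_2}=\frac{c_s}{bT},$$
so the Hankel matrix of $A$ is $\mu_0$-incoherent.

Conjugate $A$ by a sign change of one coordinate in one of these sets. This gives $A'\ne A$ with the same leverage scores. The powers of $A$ and $A'$ differ at fewer than $2bT$ indices. All of these are missed with probability at least $(1-p)^{2bT}\ge e^{-4pbT}$, and on that event the two data sets coincide. Thus $2\delta\ge e^{-4pbT}$, which rearranges to the claim.

**(ii)** Split the $n$ coordinates into three coordinates $i_1,i_2,j_0$, a set $J$ of size $d^4$, and $d+1$ auxiliary coordinates. Put $f=d^{-2}\sum_{j\in J}e_j$ and
$$x_t=1_{t=d-1}f^*+d^{-1/2}1_{t=d}\,e_{j_0}^*,\qquad X_t=d^2e_{i_1}x_t+e_{i_2}x_{t+1}.$$
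The block Hankel matrix of $(X_t)$ is
$$M=\sum_{s=0}^dg_sv_s,\qquad g_s=d^2e_{(s,i_1)}+e_{(s-1,i_2)},\qquad v_s=(x_s,\dots,x_{s+d-1}),$$
where out-of-range terms of $g_s$ are omitted. The $g_s$ have disjoint supports, and so do the $v_s$. After normalization, this is therefore an SVD of rank $d+1$.

Let $M_2$ be the part of $M$ in the rows $(s,i_2)$. Deleting it removes the singular value $\|g_d\|\|v_d\|=d^{-1/2}$ and increases no other. Hence $\|M-M_2\|_*\le\|M\|_*-d^{-1/2}$.

The matrix $M_2$ is carried by the indices $a_0=(i_2,j_0,d-1)$ and $a_j=(i_2,j,d-2)$ for $j\in J$. The SVD gives $\ell_{a_0}\le4/d$ and $\ell_{a_j}\le2d^{-4}$. By Markov's inequality, with probability at least $1-6K/d$ the set $\Omega$ misses $a_0$ and contains at most $d$ of the $a_j$. Then
$$\|(M_2)_\Omega\|_*\le(d-1)\sqrt d\,d^{-2}<d^{-1/2}.$$
So $M-M_2+(M_2)_\Omega$ is feasible and has strictly smaller nuclear norm than $M$.

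It remains to pass to a transition operator. Let $f_0,\dots,f_d$ be the standard basis of $\mathbb R^{d+1}$. Define the shift $Qf_k=f_{k-1}$, with $Qf_0=0$. Then $X_t=OQ^tB$, where
$$O=d^2e_{i_1}f_0^*+e_{i_2}f_1^*,\qquad B=f_{d-1}f^*+d^{-1/2}f_de_{j_0}^* .$$
Let $\iota$ embed $\mathbb R^{d+1}$ as the auxiliary coordinates, and set $A_\theta=(\theta O+\iota)(\theta B+Q\iota^*)$. Since $(\theta B+Q\iota^*)(\theta O+\iota)=Q$, we have $\theta^{-2}A_\theta^{t+1}\to X_t$ as $\theta\to\infty$.

The rescaled Hankel matrices of $A_\theta$ thus converge to $M$, and they have rank at most $d+1=\operatorname{rank}M$. So their leverage scores converge as well. For large $\theta$, the strict decrease in nuclear norm persists for each of the finitely many sets $\Omega$ described above. The failure probability is then at least $1-7K/d$. ∎
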